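\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}

\newcommand{\ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cusp}{\mathbf{c}}
\newcommand{\Ac}{\mathbb{A}_{\mathbf{c}}}
\newcommand{\Ec}{\mathscr{A}_{\mathbf{c}}}
\newcommand{\dbg}{\mathrm{D}^{\mathrm{b}}_G}
\newcommand{\dbt}{\mathrm{D}^{\mathrm{b}}_T(\mathrm{pt})}
\newcommand{\dg}{\mathrm{DG}}
\newcommand{\ic}{\mathrm{IC}_{\mathbf{c}}}
\newcommand{\Sz}{\mathsf{S}\mathfrak{z}^*}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Derived Correspondence without Weights]{The Derived Generalized Springer Correspondence without Weights}
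\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rider and Russell identified each block of the equivariant derived category of the nilpotent cone with differential graded modules over the smash product of a relative Weyl group and a polynomial ring. We give a short proof that uses neither weights nor a dg model of the block. A Gysin triangle shows that parabolic induction is invariant under the relative Weyl group, and the equivalence is then obtained as a direct summand of the induction functor.
\end{abstract}

\maketitle

\section{Introduction and Review of earlier proofs}

Let $\cn$ be the nilpotent cone of a connected reductive group $G$ over an algebraically closed field whose characteristic is good for $G$. Each cuspidal datum $\cusp=(L,\mathcal{O}_L,\mathcal{C})$ gives, by parabolic induction, a semisimple perverse sheaf $\Ac$ on $\cn$. Lusztig's generalized Springer correspondence \cite{L1} matches its simple summands with the irreducible representations of $W(L)=\mathrm{N}_G(L)/L$. These summands generate a triangulated category $\dbg(\cn,\Ac)$, and $\dbg(\cn)$ is the direct sum of such blocks \cite[Theorem 3.5]{RR1}. The main theorem of Rider and Russell \cite[Theorem 4.3]{RR2}, proved earlier for the Springer block by Rider \cite{Ri}, is an equivalence
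\begin{equation}\label{eq:main}
\dbg(\cn,\Ac)\cong\dg(\ql[W(L)]\#\Sz).
\end{equation}
On the right is the derived category of finitely generated differential graded (dg) modules, and $\mathfrak{z}$ corresponds to the connected center of $L$. The purpose of this note is to give a simpler proof of \eqref{eq:main}, for every $G$ and every $\cusp$ (see Theorem \ref{thm:main}).

By work of Lusztig, the algebra in \eqref{eq:main} is $\Ec=\Hom^\bullet(\Ac,\Ac)$. The difficulty is to construct a triangulated functor between the two sides, and the proofs we know all use weights to do so. In \cite{Ri,RR2}, one computes the action of Frobenius on $\Ec$, builds a mixed category with a realization functor, and deduces that an auxiliary dg-algebra is formal. Polishchuk and Van den Bergh \cite{PV} treat the Springer block by lifting Frobenius to a dg-enhancement and proving that purity implies formality; see also \cite{An}. Li \cite[Appendix A]{Li1} treats all blocks over $\mathbb{C}$ by combining mixed Hodge theory with a formality theorem of Cirici and Horel. Gunningham \cite{G} indicates a route through the Barr--Beck--Lurie theorem and Hodge theory.

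Our argument has two steps, both carried out in ordinary triangulated categories. Parabolic induction gives a functor $I:\dg(\Sz)\to\dbg(\cn)$. We first show that twisting by an element of $W(L)$ does not change $I$ up to isomorphism. It suffices to treat a simple reflection. There the integral kernel of induction is the cone of a single morphism, and the claim comes down to the relation $sy=-ys$ in $\Ec$. We then choose one such isomorphism for each element of $W(L)$ and average them. The generalized $1$-eigenspace of the average is the desired equivalence. No compatibility among the chosen isomorphisms has to be checked, apart from fixing a scalar.

Beyond the standard formalism of sheaves, we quote two results, both of which are also inputs to \cite{RR2}. One is Lusztig's description of $W(L)$ and of the graded algebra $\Ec$, which says nothing about formality. The other is the theorem of Bernstein and Lunts for a torus acting on a point. We do not recover the mixed category of \cite{RR2}, which is of independent interest.

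The closest precedent for our approach is the work of Laumon and Letellier \cite{LL}. They obtain the equivalence for the Springer block by descending the kernel of induction along the Weyl group, with the help of weights. Li \cite[Section 3]{Li2} uses graded lifts and the purity result of \cite{RR2} to show that induction of character sheaves on a Lie algebra is canonically independent of the parabolic. Our Proposition \ref{prop:inv} is a weak analogue of that statement, and our observation is that this weak form has a direct proof and already implies \eqref{eq:main}. Reduction to rank one is a familiar device for intertwining operators (see, e.g., \cite{L2}), and Lemma \ref{lem:fitting} is a form of Fitting's lemma.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and states the two quoted results. The invariance of induction is proved in Section \ref{sec:inv}, and the equivalence is constructed in Section \ref{sec:main}.

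\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
The ground field is denoted by $k$, and $\ell$ is a prime invertible in $k$. Sheaves have coefficients in $\ql$, functors are derived, and we fix a trivialization of the Tate twist. We view $H$-equivariant complexes on $X$ as complexes on the quotient stack $X/H$, and write $BH=\mathrm{pt}/H$. A class in $\cH^2(X/H)$ acts on each complex $\mathscr{F}$ by a morphism $\mathscr{F}\to\mathscr{F}[2]$, naturally in $\mathscr{F}$. Morphisms of triangulated functors are required to commute with the shift. The category $\dbg(\cn)$ has finite-dimensional $\Hom$ spaces, and its idempotents split because it has a bounded t-structure \cite{LC}.

Fix a cuspidal datum $\cusp=(L,\mathcal{O}_L,\mathcal{C})$. Thus $L$ is a Levi factor of a parabolic subgroup $P$, and $\ic=\mathrm{IC}(\mathcal{O}_L,\mathcal{C})$ is a simple $L$-equivariant perverse sheaf on $\cn_L$ whose proper parabolic restrictions vanish. Put
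\[
W=W(L),\qquad T=L/[L,L],\qquad S=\cH^\bullet(BT),\qquad A=\ql[W]\# S.
\]
The first Chern class identifies $\cH^2(BT)$ with $X^*(L)\otimes\ql\cong X^*(Z(L)^\circ)\otimes\ql$. This is the space denoted $\mathfrak{z}^*$ in \eqref{eq:main}, so $S=\Sz$ with generators in degree $2$. The group $W$ acts on $T$, and on $S$ by $w(f)=(w^{-1})^*f$. The action on $S$ is faithful, since $L$ is the centralizer of $Z(L)^\circ$. In $A$ we have $wf=w(f)w$.

We regard $S$ and $A$ as dg-algebras with zero differential and use right modules. The side is immaterial, since $w\mapsto w^{-1}$ extends to an anti-automorphism of $A$. For $B=S$ or $A$, left multiplication identifies $B$ with $\Hom^\bullet_{\dg(B)}(B,B)$.

The triangulated category $\dg(B)$ is generated by the direct summands of $B$. Indeed, given $N$, choose a map to $N$ from a finite free module that is surjective on cohomology, replace $N$ by the cone, and repeat. As $B$ is noetherian of finite global dimension, we reach a dg-module with projective cohomology. This module is isomorphic to its cohomology, which is a finite sum of shifted summands of $B$.

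\subsection{Induction and the $\Ext$-Algebra}
Let $U_P$ be the unipotent radical of $P$, and put $\cn_P=\cn_L+\mathrm{Lie}(U_P)$. Parabolic induction is the functor $\mathcal{I}_P^G=\mu_*\pi^*[2\dim U_P]$ given by
\[
\cn/G\xleftarrow{\ \mu\ }\cn_P/P\xrightarrow{\ \pi\ }\cn_L/L,
\]
and $\Ac=\mathcal{I}_P^G(\ic)$. The map $\mu$ is proper. If $Q\supset P$ is a parabolic with Levi factor $M\supset L$, base change gives the usual transitivity $\mathcal{I}_P^G\cong\mathcal{I}_Q^G\circ\mathcal{I}_{P\cap M}^M$.

Let $\mathscr{E}=\pi^*\ic[2\dim U_P]$, and let $q:\cn_P/P\to BT$ be induced by $P\to L\to T$. Define
\[
J:\dbt\to\dbg(\cn),\qquad J(\mathscr{F})=\mu_*(\mathscr{E}\otimes q^*\mathscr{F}).
\]
In other words, $J$ pulls back to $\cn_L/L$, tensors with $\ic$, and induces. It sends the constant sheaf to $\Ac$, so it gives a homomorphism $\iota:S\to\Ec=\Hom^\bullet(\Ac,\Ac)$.

\begin{theorem}[Lusztig]\label{thm:lusztig}\hfill
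\begin{enumerate}
\item Let $Q$ be minimal among the parabolics strictly containing $P$, and let $M\supset L$ be its Levi factor. Then $\mathrm{N}_M(L)/L$ has order two. As $Q$ varies, these subgroups generate $W$.
\item The homomorphism $\iota$ extends to an isomorphism of graded algebras $A\cong\Ec$.
\end{enumerate}
\end{theorem}

Part (1) is contained in \cite[Theorem 9.2]{L1}, where unipotent classes take the place of nilpotent orbits. Part (2) is Lusztig's realization of the graded Hecke algebra \cite{L2,L3} with the scaling equivariance forgotten; see \cite[Theorem 3.1]{K} for good characteristic. In that realization the polynomial subalgebra acts by cup product on $\cn_P/P$, which is our map $\iota$. From now on we identify $A$ with $\Ec$.

\subsection{Formality for a Torus}
For an automorphism $w$ of $T$ and a dg $S$-module $N$, let $N^w$ be the complex $N$ with the twisted action $n\cdot f=n\,w(f)$.

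\begin{theorem}[Bernstein--Lunts]\label{thm:BL}
There is a triangulated equivalence $\beta:\dg(S)\to\dbt$ which sends $S$ to the constant sheaf and induces the identity of $S$ on graded endomorphisms. For each automorphism $w$ of $T$, the triangulated functors $N\mapsto\beta(N^w)$ and $N\mapsto w^*\beta(N)$ are isomorphic.
\end{theorem}

In the classical topology this is \cite[12.4.6, 12.7.2]{BL}, taken with coefficients in $\mathbb{C}\cong\ql$. The last assertion is the compatibility of their equivalence with inverse image along a group homomorphism. It reflects the fact that a map from the free commutative algebra $S$ to commutative cochains on $BT$ is determined up to homotopy by its effect on $\cH^2$.

The passage to $k$ is the usual one \cite[Section 6.1]{BBD}. Extend $T$ to a split torus over a ring $R$ mapping to both $k$ and $\mathbb{C}$, namely $\overline{\mathbb{Q}}$ or a strict henselization of $\mathbb{Z}_{(p)}$. The triangulated category generated by the constant sheaf on $BT_R$ maps by pullback to $\dbt$ and to its classical counterpart for $T(\mathbb{C})$. Both functors commute with $w^*$. Both are equivalences, because all three categories are generated by the constant sheaf, whose $\Ext$-algebra is $S$ in each case by the cohomology of projective spaces.

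\section{Relative Weyl Group Actions}\label{sec:inv}

All of the geometry in the proof is contained in the following lemma.

\begin{lemma}\label{lem:rankone}
Suppose that $P$ is a maximal proper parabolic, so that $W=\{1,s\}$. Then $J\circ s^*\cong J$ as triangulated functors.
\end{lemma}

\begin{proof}
Let $T_0=G/[G,G]$. The subgroup $X^*(G)\subset X^*(L)$ is the kernel of pairing with the one simple coroot not belonging to $L$. Hence $X^*(L)=X^*(G)\oplus\mathbb{Z}\chi$ for some character $\chi$, and $T\cong T_0\times\Gm$. The involution $s$ is nontrivial on $\cH^2(BT)$ and fixes the hyperplane $\cH^2(BT_0)$ pointwise. We can therefore write
\[
c_1(\chi)=z+y,\qquad z\in\cH^2(BT_0),\qquad s(y)=-y.
\]

\smallskip
\emph{Step 1: $J$ is given by a kernel.}
Let $\hat G=G\times_{T_0}T\cong G\times\Gm$ and $\hat P=P\times_{T_0}T\cong P\times\Gm$. These groups act on $\cn$ and $\cn_P$ through their first factors. Consider the diagram
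\[
\begin{tikzcd}
\cn_P/P\arrow{r}{\gamma}\arrow{dr}[swap]{\mathrm{id}} & \cn_P/\hat P\arrow{r}{\hat\mu}\arrow{d}{p} & \cn/\hat G\arrow{r}{p_2}\arrow{d}{p_1} & BT\\
& \cn_P/P\arrow{r}{\mu} & \cn/G. &
\end{tikzcd}
\]
Here $p$, $p_1$, $p_2$ come from the projections, and $\gamma$ comes from the graph $P\to\hat P$ of the map $P\to T$. The square is cartesian, and the top row composes to $q$. Put $\mathscr{K}=\hat\mu_*\gamma_*\mathscr{E}$. Since $\mu=p_1\hat\mu\gamma$, the projection formula for $\hat\mu\gamma$ gives
\begin{equation}\label{eq:kernel}
J(\mathscr{F})\cong p_{1*}(\mathscr{K}\otimes p_2^*\mathscr{F}).
\end{equation}
(The projection map is an isomorphism for the constant sheaf, hence for all $\mathscr{F}\in\dbt$. The functor $p_{1*}$ is taken on complexes bounded below.)

\smallskip
\emph{Step 2: The kernel is a cone.}
The graph of $P\to T$ is the kernel of the surjective character $(g,t)\mapsto\chi(g)\chi(t)^{-1}$ of $\hat P$. So $\gamma$ is a $\Gm$-torsor, with Chern class, up to sign,
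\[
c=(qp)^*(z+y)-(p_2\hat\mu)^*(z+y)=(qp)^*y-(p_2\hat\mu)^*y.
\]
The terms in $z$ cancel because $qp$ and $p_2\hat\mu$ have the same composite with $BT\to BT_0$. As $\gamma^*p^*\mathscr{E}=\mathscr{E}$, the Gysin triangle of $\gamma$ with coefficients in $p^*\mathscr{E}$ is
\[
p^*\mathscr{E}[-2]\xrightarrow{\ c\ }p^*\mathscr{E}\longrightarrow\gamma_*\mathscr{E}\xrightarrow{+1}.
\]
Apply $\hat\mu_*$ and use the base change isomorphism $\hat\mu_*p^*\cong p_1^*\mu_*$. We obtain a distinguished triangle
\begin{equation}\label{eq:cone}
p_1^*\Ac[-2]\xrightarrow{\ y_1-y_2\ }p_1^*\Ac\longrightarrow\mathscr{K}\xrightarrow{+1},
\end{equation}
where $y_1=p_1^*\iota(y)$ and $y_2$ is the action of the class $p_2^*y\in\cH^2(\cn/\hat G)$.

\smallskip
\emph{Step 3: The kernel is invariant.}
The involution $(g,t)\mapsto(g,s(t))$ of $\hat G$ induces an involution of $\cn/\hat G$, which we also call $s$. It satisfies $p_1s=p_1$ and $p_2s=sp_2$. Thus $s^*$ fixes $p_1^*\Ac$ and $y_1$, and changes the sign of $y_2$. By \eqref{eq:cone}, $s^*\mathscr{K}$ is a cone of $y_1+y_2$.

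On the other hand, Theorem \ref{thm:lusztig}(2) lets us regard $s$ as an automorphism of $\Ac$ that anticommutes with $\iota(y)$. Let $\sigma$ be the induced automorphism of $p_1^*\Ac$. It anticommutes with $y_1$. It commutes with $y_2$, since the action of a cohomology class is natural. Hence
\[
\sigma\circ(y_1-y_2)=(y_1+y_2)\circ(-\sigma).
\]
The two morphisms therefore have isomorphic cones, so $\mathscr{K}\cong s^*\mathscr{K}$. Fixing such an isomorphism, we get from \eqref{eq:kernel}
\[
J(s^*\mathscr{F})\cong p_{1*}(\mathscr{K}\otimes s^*p_2^*\mathscr{F})\cong p_{1*}s^*(\mathscr{K}\otimes p_2^*\mathscr{F})\cong J(\mathscr{F}).
\]
The last step uses $p_{1*}s^*\cong p_{1*}s_*\cong p_{1*}$. Each isomorphism is natural in $\mathscr{F}$ and commutes with the shift.
\end{proof}

We return to an arbitrary cuspidal datum and set $I=J\circ\beta:\dg(S)\to\dbg(\cn)$. Then $I(S)=\Ac$, and $I$ sends multiplication by $f\in S$ to the element $f$ of $A=\Ec$.

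\begin{proposition}\label{prop:inv}
For each $w\in W$ there is an isomorphism of triangulated functors $\theta_w:I(N)\to I(N^w)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:BL}, it is enough to show that $J\circ w^*\cong J$. The elements $w$ with this property form a subgroup. By Theorem \ref{thm:lusztig}(1), we may thus assume that $w$ is the nontrivial element of $\mathrm{N}_M(L)/L$, with $Q$ and $M$ as in that statement. Transitivity gives $J\cong\mathcal{I}_Q^G\circ J_M$, where $J_M$ is the functor attached to $\cusp$ as a cuspidal datum for $M$. Now apply Lemma \ref{lem:rankone} to $M$ and its maximal parabolic $P\cap M$.
\end{proof}

\section{The Derived Version of the Generalized Springer Correspondence}\label{sec:main}

We begin by rescaling the $\theta_w$. The map $\kappa_w:S^w\to S$, $f\mapsto w^{-1}(f)$, is an isomorphism of $S$-modules, so $t_w=I(\kappa_w)\,\theta_w$ is an automorphism of $I(S)=\Ac$. Naturality of $\theta_w$ with respect to multiplication by $f$ gives $t_wf=w^{-1}(f)\,t_w$ in $A$. Thus $wt_w$ is an invertible element of $\ql[W]$ commuting with $S$. It is a scalar, because $W$ acts faithfully on $S$. After rescaling $\theta_w$, we may assume that
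\begin{equation}\label{eq:norm}
I(\kappa_w)\,\theta_w=w^{-1}\quad\text{on }\Ac.
\end{equation}

For $N\in\dg(A)$, we write $I(N)$ for the value of $I$ on the underlying dg $S$-module. Right multiplication by $w$ is an $S$-linear map $\rho_w:N^w\to N$, natural in $N$. Hence
\[
e_N=\frac{1}{|W|}\sum_{w\in W}I(\rho_w)\,\theta_w\ :\ I(N)\longrightarrow I(N)
\]
defines an endomorphism $e$ of the triangulated functor $I:\dg(A)\to\dbg(\cn)$. We only need to compute it on the free module. For $a\in A$ homogeneous, let $\lambda(a)\in\Hom^\bullet(I(A),I(A))$ be the image under $I$ of left multiplication by $a$.

\begin{lemma}\label{lem:free}
There are morphisms $i:\Ac\to I(A)$ and $r:I(A)\to\Ac$ such that $ir=e_A$ and $r\lambda(a)i=a$ for all $a\in A$. In particular $ri=1$, so $e_A$ is an idempotent with image $\Ac$.
\end{lemma}

\begin{proof}
Let $u:\Ac\to I(A)$ be induced by the inclusion $S\subset A$. Then $\lambda(f)u=uf$ for $f\in S$. Since $A=\bigoplus_{v\in W}vS$, the maps $\lambda(v)u$ exhibit $I(A)$ as a direct sum of $|W|$ copies of $\Ac$. Define $r$ and $i$ by
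\[
r\lambda(v)u=v\quad(v\in W),\qquad i=\frac1{|W|}\sum_{w\in W}\lambda(w)\,u\,w^{-1}.
\]
Then $r\lambda(vf)u=r\lambda(v)uf=vf$, so $r\lambda(a)u=a$ for all $a\in A$. It follows that $r\lambda(a)i=|W|^{-1}\sum_w(aw)w^{-1}=a$.

The restriction of $\rho_w:A^w\to A$ to $S^w$ is $f\mapsto fw=w\,\kappa_w(f)$. Naturality of $\theta_w$ and \eqref{eq:norm} therefore give
\[
I(\rho_w)\,\theta_w\,u=\lambda(w)\,u\,I(\kappa_w)\,\theta_w=\lambda(w)\,u\,w^{-1},
\]
and so $e_Au=i$. Since $e$ is natural, $e_A$ commutes with $\lambda(v)$. Thus
\[
e_A\lambda(v)u=\lambda(v)i=iv=ir\lambda(v)u\qquad\text{for all }v\in W,
\]
which proves $e_A=ir$.
\end{proof}

For other $N$, we do not claim that $e_N$ is idempotent. The next lemma makes this unnecessary.

\begin{lemma}\label{lem:fitting}
The functor $I:\dg(A)\to\dbg(\cn)$ has a direct summand $\Phi$ which is a triangulated functor, and such that $\Phi(N)$ is the image of $e_N$ whenever $e_N$ is idempotent.
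\end{lemma}

\begin{proof}
The endomorphism algebra of $I(N)$ is finite-dimensional, so $e_N$ is killed by a polynomial $(x-1)^dg(x)$ with $g(1)\neq0$. Choose a polynomial $h$ with $h\equiv1$ modulo $(x-1)^d$ and $h\equiv0$ modulo $g$. Then $\epsilon_N=h(e_N)$ is the idempotent of $\ql[e_N]$ belonging to the eigenvalue $1$. It is independent of the choices, and it equals $e_N$ if $e_N$ is idempotent.

A single $h$ serves for any finite set of objects. Hence $\epsilon$, like $e$, is natural and commutes with the shift. As idempotents split in $\dbg(\cn)$, we get a decomposition $I=\Phi\oplus\Phi'$ compatible with the shift, where $\Phi$ is the image of $\epsilon$. The image under $I$ of a distinguished triangle is the direct sum of its images under $\Phi$ and $\Phi'$. A direct summand of a distinguished triangle is distinguished \cite[Proposition 1.2.3]{N}, so $\Phi$ is triangulated.
\end{proof}

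\begin{theorem}\label{thm:main}
For every cuspidal datum $\cusp$, the functor $\Phi$ gives an equivalence of triangulated categories
\[
\dg(\ql[W(L)]\#\Sz)\xrightarrow{\ \sim\ }\dbg(\cn,\Ac).
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:free} and \ref{lem:fitting}, the maps $i$ and $r$ identify $\Phi(A)$ with $\Ac$, and $\Phi$ sends left multiplication by $a$ to $r\lambda(a)i=a$. So the map
\[
\Phi:\Hom^\bullet(A,A)\longrightarrow\Hom^\bullet(\Ac,\Ac)
\]
is the isomorphism of Theorem \ref{thm:lusztig}(2). Consequently $\Phi$ is bijective on graded morphisms between direct summands of $A$, and the images of these summands are, up to isomorphism, exactly the direct summands of $\Ac$. The summands of $A$ generate $\dg(A)$ by Section \ref{sec:notation}, so $\Phi$ is fully faithful by the five lemma. Its essential image is then the triangulated subcategory generated by the summands of $\Ac$, which is $\dbg(\cn,\Ac)$.
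\end{proof}

\begin{remark}
For a primitive idempotent $\varepsilon\in\ql[W]$, the functor $\Phi$ sends $\varepsilon A$ to the simple summand of $\Ac$ cut out by $\varepsilon$. It therefore extends the generalized Springer correspondence. It also matches extension of scalars with parabolic induction. Indeed, for $N\in\dg(S)$ the natural map $I(N)\to I(N\otimes_SA)\to\Phi(N\otimes_SA)$ is $ru=1$ when $N=S$, so it is an isomorphism for all $N$.
\end{remark}

\end{document}
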